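\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{tikz-cd}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\nice}{\operatorname{nice}}
\newcommand{\Gr}{\operatorname{Gr}}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myeg}[mydef]{Example}
\theoremstyle{plain}
\newtheorem*{nothma}{Theorem A}
\newtheorem*{nothmb}{Theorem B}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}
\newtheorem{cor}[mydef]{Corollary}

\begin{document}

\title[Nice gradings by counting equations]{Trees, bands, and nice gradings of
$\FF_1$-representations: a proof by counting equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

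\begin{abstract}
When a quiver representation over $\FF_1$ has finite nice length, the Euler
characteristics of its quiver Grassmannians count its subrepresentations. Jun and
Sistko proved that trees have finite nice length, and that a band has finite nice
length exactly when it is primitive. We give a short proof of their classification
theorem. We take a nice sequence with as many values as possible and collapse the
coefficient quiver along it. Comparing the number of equations with the number of
unknowns in one linear system shows that the collapse does not increase the number
of independent cycles. For a tree or a primitive band, this forces the collapse to
be trivial. The argument also applies when the coefficient quiver is any
pseudotree, over any base quiver.
\end{abstract}

\maketitle

\section{Introduction}

A guiding expectation in geometry over ``the field with one element'' is that the
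Euler characteristic of a variety should count its $\FF_1$-points. Quiver
Grassmannians give this a concrete meaning. An $\FF_1$-representation $M$ of a
quiver $Q$, in the sense of M.~Szczesny \cite{Szc}, is a finite combinatorial
object that spans a complex representation $M_\CC$. Let $\Gr_{\mathbf e}(M_\CC)$ be
the projective variety of subrepresentations of $M_\CC$ with dimension vector
$\mathbf e$. One calls $M$ \emph{nice} if
\begin{equation}\label{eq: nice}
\chi\bigl(\Gr_{\mathbf e}(M_\CC)\bigr)
=|\{N\le M \mid \mathbf{dim}(N)=\mathbf e\}|
\quad\text{for every }\mathbf e .
\end{equation}

In \cite{CI}, G.~Cerulli Irelli obtained \eqref{eq: nice} from a torus action
defined by a grading of the basis. N.~Haupt \cite{Hau} iterated this method and
applied it to tree and band modules. In \cite{JS}, J.~Jun and A.~Sistko introduced
the \emph{nice length} $\nice(M)$, which measures how many iterations are needed to
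separate all basis elements. They reported gaps in Haupt's arguments for trees and
bands, and gave new proofs by developing a theory of universal gradings. Nice
length is studied further in \cite{JKS,Kle}, the results on trees and bands are
applied to quiver matroids in \cite{JLV}, and iterated gradings are recast in
categorical terms in \cite{Rio}.

In this paper, we give a short proof of the main classification theorem of Jun and
Sistko, \cite[Theorem E]{JS}. We state it without the nilpotency hypothesis made
there. The terminology is recalled in Sections \ref{s: prelim} and
\ref{s: gradings}.

\begin{nothma}[Jun--Sistko; Theorem \ref{t: main}, Corollary \ref{c: zero} and
Example \ref{ex: three} below]
Let $M$ be an indecomposable $\FF_1$-representation of $Q$, with coefficient quiver
$\Gamma$ and winding $c:\Gamma\to Q$.
\begin{enumerate}
\item $\nice(M)=0$ if and only if some nice grading is injective on each fiber
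$c^{-1}(v)$, $v\in Q_0$.
\item If $\Gamma$ is a tree, then $\nice(M)<\infty$.
\item If $\Gamma$ has type $\tilde{\mathbb A}$, then $\nice(M)<\infty$ if and only
if $c$ is primitive.
\item If $Q$ is a pseudotree and $\nice(M)<\infty$, then $\Gamma$ is a tree or
$\nice(M)=0$.
\end{enumerate}
Moreover, the quiver $\LL_n$ with one vertex and $n\ge2$ loops has nilpotent
indecomposables with $0<\nice(M)<\infty$ of each of three kinds: $\Gamma$ is a
tree, $\Gamma$ has type $\tilde{\mathbb A}$, or $\Gamma$ is neither.
\end{nothma}

The difficulty lies in (2) and (3). We prove them together, as cases of the
following statement. It appears in \cite[Corollary 5.21]{JS} under the additional
assumption that $Q$ is a pseudotree.

\begin{nothmb}[Theorem \ref{t: main}]
Let $Q$ be any quiver, and let $M$ be an $\FF_1$-representation of $Q$ whose
coefficient quiver $\Gamma$ is a pseudotree. Then $\nice(M)<\infty$ if and only if
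$\Gamma$ is a tree or $c$ is primitive on its central cycle. In this case $M$ is
nice.
\end{nothmb}

Here is the idea. Choose a nice sequence with as many values as possible, and let
$P$ be the quotient of $\Gamma$ that identifies the vertices and arrows which the
sequence fails to separate. A further grading has $|\Gamma_0|$ unknown values,
subject to $|\Gamma_1|-|P_1|$ linear equations. By maximality, every solution is a
function on $P_0$. Hence
\[
|\Gamma_0|-\bigl(|\Gamma_1|-|P_1|\bigr)\le |P_0|,
\]
which says that $P$ has no more independent cycles than $\Gamma$. For a tree or a
primitive band, the locally injective map $\Gamma\to P$ must then be injective.

The quiver $P$ comes from Haupt \cite[Proposition 6.1]{Hau}. Passing to a maximal
refinement is the principle of J.~Howie's tower argument \cite{How}, which
L.~Louder and H.~Wilton applied to primitive cycles in graphs
\cite[Section 3]{LW}. Our contribution is the observation that the count above
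suffices for Theorem A. It replaces the universal gradings of \cite{JS} and the
separate arguments given there for strings and for bands, and it needs neither
homology nor covering spaces. Appendix \ref{s: appendix} makes the comparison in
more detail.

Section \ref{s: prelim} contains definitions and an elementary lemma on windings.
The count is carried out in Section \ref{s: gradings}, and the theorems are deduced
in Section \ref{s: Euler}. The proof of Theorem A quotes no result from the
literature. To pass from finite nice length to \eqref{eq: nice}, we use the
classical fixed point formula for torus actions.

\section{Preliminaries}\label{s: prelim}

\subsection{Walks and windings}

Quivers $Q=(Q_0,Q_1,s,t)$ are finite, and may have loops and multiple arrows. The
words \emph{connected} and \emph{tree} refer to the underlying graph. A quiver has
\emph{type $\tilde{\mathbb A}$} if its underlying graph is a circle, and a
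\emph{cycle} is a subquiver of this type.

A connected quiver satisfies $|Q_1|-|Q_0|\ge-1$, with equality exactly for trees.
It is a \emph{pseudotree} if $|Q_1|-|Q_0|\le0$. A pseudotree that is not a tree
consists of one cycle, its \emph{central cycle}, with trees attached at the
vertices.

A \emph{step} is an arrow $\alpha$, traversed from $s(\alpha)$ to $t(\alpha)$, or a
formal inverse $\alpha^{-1}$, traversed from $t(\alpha)$ to $s(\alpha)$. A
\emph{walk} is an initial vertex followed by a possibly empty sequence of
consecutive steps. It is \emph{reduced} if no step is immediately followed by its
inverse.

\begin{mydef}
A quiver map $c:\Gamma\to Q$ is a \emph{winding} if distinct arrows with a common
source or a common target have distinct images. Let $C$ be a cycle of $\Gamma$, and
let $w$ be a walk going once around $C$. We say that $c$ is \emph{primitive on $C$}
if $c(w)$ is not of the form $q^k$ with $q$ a closed walk and $k>1$. This does not
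depend on the choice of $w$. When $\Gamma=C$, we simply call $c$ \emph{primitive}.
\end{mydef}

The winding condition says that distinct steps leaving the same vertex have
distinct images. Therefore a winding sends reduced walks to reduced walks, and a
walk is determined by its initial vertex and its image. Windings are the immersions
of Stallings \cite{Sta}, and the next lemma is a standard fact about those.

\begin{lem}\label{l: embedding}
Let $p:\Gamma\to P$ be a winding with $\Gamma$ connected. Then $p$ is injective on
vertices in each of the following cases:
\begin{enumerate}
\item $P$ is a tree;
\item $P$ is a pseudotree, and $p$ is primitive on some cycle $C$ of $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Distinct vertices of $\Gamma$ are joined by a nonempty reduced walk. Its image
is a nonempty reduced walk in a tree, and so has distinct endpoints.

(2) Let $w$ go once around $C$. Then $p(w)p(w)$ is a nonempty closed reduced walk,
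so $P$ has a central cycle $Z$. Once a reduced walk in $P$ takes a step away from
$Z$, all its later steps lead away from $Z$. Hence $p(w)$ stays on $Z$. It goes
around $Z$ in one direction because it is reduced, and only once because $p$ is
primitive on $C$. Thus $p$ maps $C$ isomorphically onto $Z$.

Given $x\in\Gamma_0$, let $u$ be a shortest walk from $C$ to $x$. If $u$ is
nonempty, its first step is not along $C$, so by the winding condition the first
step of $p(u)$ is not along $Z$. Therefore $p(u)$ is the unique shortest walk from
$Z$ to $p(x)$. So $p(x)$ determines $p(u)$ and, as $C\cong Z$, the initial vertex
of $u$. These determine $u$, and hence $x$.
\end{proof}

\subsection{Representations over $\FF_1$ and their coefficient quivers}

An \emph{$\FF_1$-representation} $M$ of $Q$ consists of finite pointed sets
$(M_v,0)$ for $v\in Q_0$, and pointed maps
$f_\alpha:M_{s(\alpha)}\to M_{t(\alpha)}$ for $\alpha\in Q_1$, each injective
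outside the preimage of $0$. Its dimension vector is
$\mathbf{dim}(M)=(|M_v|-1)_{v\in Q_0}$. The complex representation $M_\CC$ has
basis $M_v\setminus\{0\}$ at $v$, with the maps $f_\alpha$ extended linearly.

Following \cite{JS0,JS}, the \emph{coefficient quiver} $\Gamma$ of $M$ has vertex
set $\bigsqcup_v(M_v\setminus\{0\})$, and one arrow $x\to y$ of color $\alpha$
whenever $f_\alpha(x)=y\neq0$. Sending $M_v\setminus\{0\}$ to $v$ and each arrow to
its color gives a winding $c:\Gamma\to Q$, and every winding arises in this way. By
the definitions, $M$ is indecomposable exactly when $\Gamma$ is connected, and
nilpotent exactly when $\Gamma$ has no oriented cycle. Subrepresentations $N\le M$
correspond to the subsets of $\Gamma_0$ that are closed under following arrows. We
keep the notation $M$, $\Gamma$, $c$ from now on.

\section{Gradings and maximal nice sequences}\label{s: gradings}

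A \emph{grading} is a function $\partial:\Gamma_0\to\ZZ$. Its \emph{increment}
along an arrow $\beta$ is $\partial(t(\beta))-\partial(s(\beta))$. We regard a list
$\lambda$ of $m\ge0$ gradings as a function $\Gamma_0\to\ZZ^m$, and call
\[
\bigl(\lambda(s(\beta)),\ c(\beta),\ \lambda(t(\beta))\bigr)
\]
the \emph{$\lambda$-type} of $\beta$.

\begin{mydef}[\cite{Hau,JS}]
A grading is \emph{$\lambda$-nice} if arrows of the same $\lambda$-type have the
same increment. It is \emph{nice} if this holds for the empty list, that is, if
arrows of the same color have the same increment. A list
$(\partial_0,\dots,\partial_n)$ is a \emph{nice sequence} if each $\partial_i$ is
$(\partial_0,\dots,\partial_{i-1})$-nice. The \emph{nice length} $\nice(M)$ is the
least $n\geq 0$ for which some nice sequence $(\partial_0,\dots,\partial_n)$ is
injective on $\Gamma_0$, and is $\infty$ if there is no such $n$.\footnote{Nice
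sequences are infinite in \cite{JS}. Truncating, or padding with zero gradings,
shows that the two conventions give the same nice length.}
\end{mydef}

We number the vertices of $Q$ by $0,\dots,|Q_0|-1$. The vertex map
$c_0:\Gamma_0\to Q_0$ of $c$ then becomes a nice grading, and in particular it is
$\lambda$-nice for every $\lambda$. The following is the key step of the paper.

\begin{pro}\label{p: count}
There are a nice sequence $\lambda$ and a factorization
$\Gamma\xrightarrow{\,p\,}P\xrightarrow{\,r\,}Q$ of $c$, where $p$ is a surjective
winding with the same fibers on $\Gamma_0$ as $\lambda$, such that
\begin{equation}\label{eq: count}
|P_1|-|P_0|\le|\Gamma_1|-|\Gamma_0|.
\end{equation}
\end{pro}

\begin{proof}
Since $\Gamma_0$ is finite, we can choose a nice sequence $\lambda$ with
$|\lambda(\Gamma_0)|$ maximal. Every $\lambda$-nice grading is constant on the
fibers of $\lambda$, since otherwise appending it to $\lambda$ would give a nice
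sequence with more values. In particular, $c_0$ is constant on these fibers.

Let $P$ have the values of $\lambda$ as its vertices and the $\lambda$-types of
arrows of $\Gamma$ as its arrows, where $(a,\alpha,b)$ goes from $a$ to $b$. Let
$p$ send each vertex to its value and each arrow to its type. Then $p$ is
surjective and $c=rp$, where $r(\lambda(x))=c(x)$ and $r(a,\alpha,b)=\alpha$. As
$c$ is a winding, so is $p$.

Choose one arrow of $\Gamma$ of each type. A grading is $\lambda$-nice if and only
if each of the other arrows has the same increment as the chosen arrow of its type.
These are $|\Gamma_1|-|P_1|$ homogeneous linear equations, with integer
coefficients, in $|\Gamma_0|$ unknowns. So the group of $\lambda$-nice gradings has
rank at least $|\Gamma_0|-|\Gamma_1|+|P_1|$. Its elements all factor through $P_0$,
so its rank is at most $|P_0|$. This proves \eqref{eq: count}.
\end{proof}

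In the other direction, a rotational symmetry of a cycle cannot be broken by a nice
sequence. A related obstruction is given by Kleinau \cite[Section 7]{Kle}.

\begin{lem}\label{l: rotation}
If $\nice(M)<\infty$, then $c$ is primitive on every cycle of $\Gamma$.
\end{lem}

\begin{proof}
Suppose that $w$ goes once around a cycle $C$, and that $c(w)=q^k$ with $k>1$.
Rotation by the length of $q$ is an automorphism $\rho$ of $C$ that preserves
colors and moves every vertex. Let $(\partial_0,\dots,\partial_n)$ be a nice
sequence. We show by induction that $\partial_i\rho=\partial_i$ on $C_0$ for all
$i$, so that the sequence is not injective.

If this holds for all indices less than $i$, then $\beta$ and $\rho(\beta)$ have
the same $(\partial_0,\dots,\partial_{i-1})$-type for every $\beta\in C_1$. So
$\partial_i$ has the same increment along both, and $\partial_i\rho-\partial_i$ is
constant on $C_0$. Its sum over $C_0$ is zero because $\rho$ permutes $C_0$. Hence
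the constant is zero.
\end{proof}

\section{Nice length and Euler characteristics}\label{s: Euler}

\subsection{Torus actions}

The following result of Cerulli Irelli and Haupt connects gradings with Euler
characteristics. It is not needed for Theorem A, and we include their argument for
completeness. We use the fact that $\chi(X)=\chi(X^{\CC^\times})$ for any algebraic
action of $\CC^\times$ on a complex projective variety $X$, possibly singular or
reducible \cite{BB}.

\begin{pro}[\cite{CI,Hau}]\label{p: torus}
If $\nice(M)<\infty$, then $M$ is nice.
\end{pro}

\begin{proof}
Let $(\partial_0,\dots,\partial_n)$ be an injective nice sequence, and put
$\lambda_i=(\partial_0,\dots,\partial_{i-1})$. Let
$X_i\subseteq\Gr_{\mathbf e}(M_\CC)$ be the closed subvariety of subrepresentations
that are \emph{$\lambda_i$-graded}, meaning stable under the coordinate projections
$\pi_a$ onto the spans of the fibers $\lambda_i^{-1}(a)$. Then
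$X_0=\Gr_{\mathbf e}(M_\CC)$. The points of $X_{n+1}$ are the subrepresentations
spanned by subsets of $\Gamma_0$, so their number is the right side of
\eqref{eq: nice}.

Fix $i\le n$, and let $z\in\CC^\times$ act on the basis by
$x\mapsto z^{\partial_i(x)}x$. A $\lambda_i$-graded subspace is stable under
$f_\alpha$ if and only if it is stable under every $\pi_bf_\alpha\pi_a$. The latter
operator involves only the arrows of type $(a,\alpha,b)$, along which $\partial_i$
has a common increment. So conjugation by $z$ multiplies it by a power of $z$. As
$z$ also commutes with each $\pi_a$ and preserves each vertex space, $\CC^\times$
acts on $X_i$. The fixed locus is $X_{i+1}$, and therefore
$\chi(X_i)=\chi(X_{i+1})$.
\end{proof}

\subsection{Trees, bands and pseudotrees}

We now prove Theorem B, which contains parts (2) and (3) of Theorem A.

\begin{mythm}\label{t: main}
Suppose that $\Gamma$ is a pseudotree. Then $\nice(M)<\infty$ if and only if
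$\Gamma$ is a tree or $c$ is primitive on its central cycle. In this case $M$ is
nice.
\end{mythm}

\begin{proof}
The condition is necessary by Lemma \ref{l: rotation}. Conversely, take $\lambda$
and $c=rp$ from Proposition \ref{p: count}. The quiver $P$ is connected, since $p$
is surjective. If $\Gamma$ is a tree, then $P$ is a tree by \eqref{eq: count}. If
$c$ is primitive on the central cycle $C$ of $\Gamma$, then $P$ is a pseudotree by
\eqref{eq: count}, and $p$ is primitive on $C$ because $p(w)=q^k$ implies
$c(w)=r(q)^k$. In both cases $p$ is injective on vertices by Lemma
\ref{l: embedding}. Hence $\lambda$ is injective, and $\nice(M)<\infty$. The last
assertion is Proposition \ref{p: torus}.
\end{proof}

Next come parts (1) and (4) of Theorem A.

\begin{cor}\label{c: zero}
Let $M$ be indecomposable.
\begin{enumerate}
\item[(a)] $\nice(M)=0$ if and only if some nice grading is injective on each fiber
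of $c_0$.
\item[(b)] If $Q$ is a pseudotree and $\nice(M)<\infty$, then $\Gamma$ is a tree or
$\nice(M)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) If $\partial$ is such a grading, then $|Q_0|\,\partial+c_0$ is nice. By
division with remainder, its value at $x$ determines $\partial(x)$ and $c_0(x)$,
and hence $x$. The converse is immediate.

(b) If $\Gamma$ is not a tree, it contains a cycle, on which $c$ is primitive by
Lemma \ref{l: rotation}. Lemma \ref{l: embedding}(2), applied to $c$, shows that
the nice grading $c_0$ is injective.
\end{proof}

The following example proves the last assertion of Theorem A. Its first two quivers
occur in \cite[Examples 4.7 and 5.14]{JS}.

\begin{myeg}\label{ex: three}
Let $\alpha$ and $\beta$ be distinct loops of $\LL_n$, and consider the coefficient
quivers
\[
\begin{tikzcd}[column sep=2em]
x \arrow[r,"\alpha"] & \bullet \arrow[r,"\beta"] & \bullet &
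\bullet \arrow[l,swap,"\alpha"] & y \arrow[l,swap,"\beta"]
\end{tikzcd}
\]
\[
\begin{tikzcd}[row sep=0.8em,column sep=2em]
 & x \arrow[dr,"\alpha"] & \\
\bullet \arrow[ur,"\alpha"] \arrow[dr,swap,"\beta"] & & \bullet\\
 & y \arrow[ur,swap,"\beta"] &
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[row sep=0.8em,column sep=2em]
 & x \arrow[dr,"\alpha"] & & \\
\bullet \arrow[ur,"\alpha"] \arrow[dr,swap,"\beta"] & &
\bullet \arrow[r,"\alpha"] & \bullet\\
 & y \arrow[ur,swap,"\beta"] & &
\end{tikzcd}
\]
The first is a tree, the second has type $\tilde{\mathbb A}$, and the third is
neither. All are connected and have no oriented cycle, so they define nilpotent
indecomposables. Since $\alpha\alpha\beta^{-1}\beta^{-1}$ is not a proper power,
all three have finite nice length by Theorem \ref{t: main}.

Let $\partial$ be a nice grading, with increments $A$ and $B$ along the colors
$\alpha$ and $\beta$. In the first quiver, $\partial(y)-\partial(x)=A+B-A-B=0$. In
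the other two, $2A=2B$, so again $\partial(x)=\partial(y)$. Thus none of the three
has nice length $0$.
\end{myeg}

\appendix

\section{Comparison with earlier proofs}\label{s: appendix}

\subsection{The argument of \cite{Hau}}
Haupt refines $Q$ by one grading at a time. He makes progress by selecting a
closest pair of vertices in a common fiber and writing down a grading to separate
it. For trees, our proof follows the same plan, with \eqref{eq: count} in place of
the explicit grading. For bands, the appendix of \cite{JS} shows that a closest
pair need not be separable at the current stage. On the primitive band
$\alpha\beta\gamma\alpha^{-1}\beta^{-1}\gamma^{-6}$ over $\LL_3$, every nice
grading has increment zero along $\gamma$. Proposition \ref{p: count} avoids this
difficulty because it never prescribes which pair is to be separated.

\subsection{The argument of \cite{JS}}
Jun and Sistko recursively construct quivers, lattices obtained from their
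homology, and universal gradings with values in these lattices (Constructions
4.10--4.12). They prove a universal property and a separation criterion (Theorem
4.19 and Corollary 4.22). Strings are treated by an induction with a pigeonhole
argument across all levels (Lemma 5.17), and trees are reduced to strings
(Corollary 5.18). A band is cut open at a closest inseparable pair, and the string
case is combined with a linear independence argument (Theorem 5.20). Part (4) of
Theorem A also draws on the classification of indecomposables in \cite{JS0}. Here
Proposition \ref{p: count} and Lemmas \ref{l: embedding} and \ref{l: rotation} take
the place of all these steps. The universal gradings do give more information in
one respect: they compute the exact value of $\nice(M)$, which Theorem A does not
require.

\subsection{Cyclic towers}
Louder and Wilton \cite[Section 3]{LW} lift an immersed circle through a maximal
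tower of subgraph inclusions and infinite cyclic covers. They observe that the top
of the tower is a circle, so that a primitive immersion lifts to a homeomorphism.
Their subject is one-relator groups, and they do not consider gradings or quiver
representations. Their observation is nevertheless the topological counterpart of
the ``if'' direction of Theorem A(3), with the top of the tower playing the role of
$P$. It is the closest precedent we know for the band case of our proof.

\end{document}
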